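# Perturbing PLA with almost lacunary spectrum: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozma and Olevskiĭ proved that every measurable function on the circle is an almost everywhere convergent power series plus a small, uniformly convergent Fourier series. We show that both series can be confined to one fixed, almost lacunary spectrum, and we determine exactly which gap conditions allow this. Sharpness follows from a common extension of the uniqueness theorems of Privalov and Zygmund, which proves a conjecture of Kozma and Olevskiĭ. We also show that the perturbation cannot in general converge absolutely, answering a question of theirs.

## 1. Introduction

Let $m$ denote Haar probability measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$ and on its powers. Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb Z_+=\mathbb N\cup\{0\}$. Let $L^0$ be the space of measurable functions $\mathbb T\to\mathbb C$, and let PLA be the space of sums of a.e. convergent series $\sum_{n\ge0}c_ne^{int}$. Two-sided series are summed symmetrically.

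A set of integers is a *Menshov spectrum* if every $f\in L^0$ is the a.e. sum of a trigonometric series with frequencies in that set. It is a *$\Lambda(p)$ set*, $p>2$, if $\|F\|_p\le C\|F\|_2$ for all trigonometric polynomials $F$ with spectrum in it. Finite unions of Hadamard lacunary sets, and more generally Sidon sets, are $\Lambda(p)$ sets for every $p$.

### Previous results

The main theorem of [KO2] says that every $f\in L^0$ equals $g+h$, where $g\in\mathrm{PLA}$ and $h$ has a uniformly convergent Fourier series with arbitrarily small partial sums. It imposes no gap condition on either spectrum.

By [KO1], for every positive sequence $\epsilon_k\to0$ there is a Menshov spectrum $\{\pm\lambda_k\}$ with $\lambda_{k+1}/\lambda_k>1+\epsilon_k$. That theorem gives only a.e. convergence, with no boundedness of the negative part.

The strongest negative results I know are in [KO3]. There it is shown that $h$ cannot be given any prescribed smoothness, and that $\mathbb Z_+\cup\{-\lambda_k\}$ is not a Menshov spectrum if $\lambda_{k+1}/\lambda_k\to\infty$. That paper poses the following problems.

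1. It conjectures that the last result holds for Hadamard lacunary sequences, perhaps even with a non-representable function independent of the sequence.
2. It asks how sparse $\Lambda$ must be for Privalov's uniqueness theorem to hold with spectrum $\mathbb Z_+\cup(-\Lambda)$, a problem considered earlier by Nazarov. This is left open even when $\lambda_{k+1}/\lambda_k\to\infty$.
3. It asks whether $\mathrm{PLA}+A(\mathbb T)$ contains $C(\mathbb T)$, where $A(\mathbb T)$ is the Wiener algebra.

### New results

**Main Theorem.** *For a sequence $\epsilon_k\ge0$ the following are equivalent.*

*(i) For every $d$, $\ \liminf_{k\to\infty}(\epsilon_{k+1}+\dots+\epsilon_{k+d})=0$. (For a monotone sequence this means $\epsilon_k\to0$.)*

*(ii) There is $\Lambda=\{\lambda_k\}\subset\mathbb N$ with $\lambda_{k+1}/\lambda_k>1+\epsilon_k$ which has the following property.*

> **(P)** *For every $f\in L^0$ and $\varepsilon>0$ there is a decomposition*
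> $$f(t)=\sum_{n\in\Lambda}c_ne^{int}+\sum_{n\in\Lambda}c_{-n}e^{-int}\quad\text{a.e.},$$
> *in which the first series converges a.e., and the second converges uniformly with all partial sums bounded by $\varepsilon$.*

*(iii) There is $\Lambda=\{\lambda_k\}\subset\mathbb N$ with $\lambda_{k+1}/\lambda_k>1+\epsilon_k$ such that $\mathbb Z_+\cup(-\Lambda)$ is a Menshov spectrum.*

The implication (i)⇒(ii) strengthens the theorems of [KO2] and [KO1] simultaneously. The implication (iii)⇒(i) shows that no stronger gap condition of this form is possible, even if uniform convergence is dropped and all positive frequencies are allowed.

Call $\Lambda\subset\mathbb N$ *rich* if for every $d$ and all $s_1,\dots,s_d\in\mathbb Z$ there are arbitrarily large integers $r$ with $\{rj+s_j:1\le j\le d\}\subset\Lambda$.

**Theorem A.** *Every rich set has property (P).*

**Theorem B.** *Let $\Lambda\subset\mathbb N$ be a $\Lambda(p)$ set for some $p>2$. If a trigonometric series with spectrum in $\mathbb Z_+\cup(-\Lambda)$ converges to zero on a set of positive measure, then all its coefficients vanish.*

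Thus the indicator of a half circle is not representable for any such $\Lambda$. This proves both forms of the conjecture in problem 1, and shows that the $\Lambda(p)$ condition suffices in problem 2.

For $\Lambda=\emptyset$, Theorem B is Privalov's theorem. When the *whole* spectrum is lacunary or $\Lambda(p)$, it is due to Zygmund [Zy] and Mikheev [Mi] respectively. A related theorem of Aleksandrov [Al] on pseudocontinuation assumes bounded characteristic, which is not available here.

**Theorem C.** *The functions in $C(\mathbb T)$ that equal $g+h$ a.e., with $g\in\mathrm{PLA}$ and $\hat h\in\ell^q$ for some $q<2$, form a set of first category.*

In particular, problem 3 has a negative answer.

*Proof of the Main Theorem from Theorems A and B.* Assume (i). List all finite integer sequences, each infinitely often. Suppose an initial segment of $\Lambda$ has been built and $(s_1,\dots,s_d)$ is next on the list. Choose a later index $k$ with $\epsilon_{k+1},\dots,\epsilon_{k+d}<1/d$. Continue the sequence up to $\lambda_k$ in any way that respects the gap condition, and put $\lambda_{k+j}=rj+s_j$ for $1\le j\le d$. The gap condition holds if $r$ is large. The resulting set is rich, so (ii) follows.

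Clearly (ii) implies (iii). If (i) fails, any sequence satisfying the gap condition has $\liminf\lambda_{k+d}/\lambda_k>1$ for some $d$. It is then a finite union of Hadamard lacunary sets, and Theorem B rules out (iii). ∎

## 2. Proof of Theorem A

For a trigonometric polynomial $H$, let $H^*(x)=\max_I|\sum_{n\in I}\hat H(n)e^{inx}|$, where $I$ runs over intervals of integers. We quote two facts ([KO1, Lemmas 2.1 and 4.1]; see also [KO2, Lemmas 5 and 1]). Let $\gamma,\delta\in(0,1)$.

**(H1)** There is a polynomial $H$ with $\|\hat H\|_\infty<\delta$, $m\{|H-1|>\delta\}<\gamma$ and $\|H^*\|_\infty\le C/\gamma$, where $C$ is absolute.

**(H2)** There is a polynomial $H$ with spectrum in $\mathbb N$, $\|\hat H\|_\infty<\delta$ and $m\{|H-1|>\delta\}<\delta$.

A *graph polynomial* on $\mathbb T\times\mathbb T^d$ is a finite sum
$$W(t,\theta)=\sum_{j\in\mathbb Z^d\setminus\{0\}}w_je^{i(s(j)t+j\cdot\theta)},\qquad s:\mathbb Z^d\to\mathbb Z\ \text{ odd}.$$
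For $d=1$ and $\Lambda$ rich, $W(t,rt)$ has spectrum in $\pm\Lambda$ for arbitrarily large $r$.

The new step is to approximate a function of $t$ by graph polynomials whose sup norm does not depend on the complexity of that function (Lemmas 1 and 2). After that we follow the scheme of [KO1, KO2].

### 2.1. A packing lemma

We use Pippenger's theorem [AS, Theorem 4.7.1]. Given $M\ge2$, $K\ge1$ and $a>0$, there are $\gamma,D_0>0$ with the following property. Suppose an $M$-uniform hypergraph has $v\ge D\ge D_0$ vertices, and:

- all degrees lie in $(0,KD)$;
- all but $\gamma v$ of the degrees lie between $(1-\gamma)D$ and $(1+\gamma)D$;
- any two vertices lie in fewer than $\gamma D$ common edges.

Then the vertices can be covered by at most $(1+a)v/M$ edges.

At most $2av$ edges of such a cover meet another one. Deleting them leaves disjoint edges that cover at least $(1-2aM)v$ vertices.

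**Lemma 1.** *For every $\delta>0$ there are $n$ and disjoint measurable sets $S_1,\dots,S_n\subset\mathbb T\times\mathbb T^n$, of total measure greater than $1-\delta$, such that $S_k$ is invariant under simultaneous rotation of $t$ and $\theta_k$, and $\operatorname{dist}(t,\theta_k)<\delta$ on $S_k$.*

*Proof.* In this proof identify $\mathbb T$ with $\mathbb R/\mathbb Z$. Fix a large integer $B$ and put $M=B^2$. The vertices of our hypergraph are the pairs $(\tau,y)\in\mathbb Z_M\times\mathbb Z_M^n$ with $\tau\equiv\sum_jy_j\pmod B$. The corresponding boxes
$$\Big[\frac\tau M,\frac{\tau+B}M\Big)\times\prod_j\Big[\frac{y_j}M,\frac{y_j+1}M\Big)$$
partition $\mathbb T^{n+1}$.

To form an edge in direction $k$, fix $(y_j)_{j\ne k}$ with sum divisible by $B$, and take the $M$ vertices with $\tau=y_k$. Two vertices lie in at most one common edge. The degree of $(\tau,y)$ is $\#\{k:y_k=\tau\}\le n$.

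The vertices make up a fixed proportion $1/B$ of $\mathbb Z_M^{n+1}$. By the law of large numbers, all but a proportion $o(1)$ of them have degree $(1+o(1))n/M$ as $n\to\infty$. Remove the isolated vertices and apply Pippenger's theorem with $D=n/M$ and $K=M+1$. We obtain disjoint edges covering a proportion $1-o(1)$ of the vertices.

To a chosen edge in direction $k$ attach the tube
$$\Big\{\theta_j\in\Big[\frac{y_j}M,\frac{y_j+1}M\Big)\ \ (j\ne k),\qquad t-\theta_k\in\Big[0,\frac{B-1}M\Big)\Big\}.$$
It lies in the union of the boxes of that edge and fills a proportion $1-1/B$ of this union. Let $S_k$ be the union of the chosen tubes in direction $k$. The lemma follows on taking $B$, and then $n$, large. ∎

### 2.2. Bounded approximation

The next proof imitates a gambler who bets on the value of $f(t)$ and doubles the stake after each loss.

**Lemma 2.** *Let $f:\mathbb T\to\{\pm1\}$ be measurable, $J\in\mathbb Z_+$ and $\eta>0$. There is a graph polynomial $W$ with*
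$$\|W\|_\infty\le2^J-1,\qquad m\{|W-f(t)|>\eta\}\le2^{-J}+\eta .$$

*Proof.* For $J=0$ take $W=0$. Suppose $W'(t,\omega)$, with odd function $s'$, works for $J-1$ and $\eta/4$. Take the sets $S_k$ of Lemma 1, add one more variable $\theta_0$, and put
$$h_0(\theta)=\operatorname{sgn}(\cos\theta_0)\prod_{j=1}^nf(\theta_j),\qquad T_k=S_k\cap\{h_0(\theta)f(\theta_k)=-1\}.$$
The product $h_0(\theta)f(\theta_k)$ depends on neither $t$ nor $\theta_k$, so $T_k$ has the same invariance as $S_k$. In particular every $t$-section of $T_k$ has measure $m(T_k)=m(S_k)/2$. With separate copies $\omega^{(1)},\dots,\omega^{(n)}$ of $\omega$, define
$$W_0=h_0(\theta)+2\sum_k1_{T_k}(t,\theta)\,W'(t,\omega^{(k)}).$$

Call a point *good* if it lies in some $S_k$ and $f(t)=f(\theta_k)$ for this $k$. By the invariance of the $S_k$, the remaining points have measure at most
$$\delta+\sup_{|u|\le\delta}\|f-f(\cdot+u)\|_1,$$
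which is less than $\eta/4$ for small $\delta$.

At a good point outside $\bigcup T_k$ we have $W_0=h_0=f(t)$. At a good point of $T_k$ we have $h_0=-f(t)$, so $W_0-f(t)=2(W'(t,\omega^{(k)})-f(t))$. By Fubini's theorem,
$$m\{|W_0-f(t)|>\eta/2\}\le\frac\eta4+\frac12\Big(2^{1-J}+\frac\eta4\Big).$$

Now replace $h_0$ and the $1_{T_k}$ by their convolutions $h$ and $a_k$ with one product Fejér kernel in $(t,\theta)$, and call the result $W$. We have $|h|\le1$, $a_k\ge0$ and $\sum a_k\le1$, so $\|W\|_\infty\le2^J-1$. As the order of the kernel grows, $W\to W_0$ in $L^1$. This gives the measure estimate.

It remains to check that $W$ is a graph polynomial. The function $h$ has mean zero, and by invariance $a_k$ contains only exponentials $e^{i(-j_kt+j\cdot\theta)}$. Consider a frequency $(j,l^{(1)},\dots,l^{(n)})$ of $W$ in the auxiliary variables. Either all $l^{(k)}$ vanish, $j\neq0$, and the $t$-frequency is $0$; or exactly one $l^{(k)}$ is nonzero and the $t$-frequency is $-j_k+s'(l^{(k)})$. This rule is odd. ∎

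For a graph polynomial $V(t,x)$ on $\mathbb T^2$, let $V^*$ be the maximal modulus of its sums over intervals of the index $j$. We need two elementary observations.

*Products.* If $H$ is a polynomial and $N>2\deg_xV$, then $P=V(t,x)H(Nx)$ is a graph polynomial, with $t$-frequency $s(j)$ at the $x$-frequency $j+Nl$. An interval of $x$-frequencies consists of whole blocks, indexed by $l$, and at most two partial blocks. Hence, as in [KO1],
$$P^*\le|V|\,\|H^*\|_\infty+2V^*\|\hat H\|_\infty.\tag{1}$$

*Equidistribution.* Let $f\in L^0$. As $N\to\infty$, the law of $(f(t),t,x,Nx,\dots,N^{d-1}x)$ tends weakly to that of $(f(t),t,\theta)$. As $r\to\infty$, the law of $(f(t),t,rt)$ tends weakly to that of $(f(t),t,x)$. Both facts follow by testing against characters, using the Riemann–Lebesgue lemma for the second. So a strict upper bound for the measure of a closed condition survives these substitutions when $N$ or $r$ is large.

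**Lemma 3.** *Let $f\in L^0$, $|f|\le a$, $\gamma\in(0,1)$ and $\eta>0$. There is a graph polynomial $V(t,x)$ with*
$$\|V^*\|_\infty\le C_1a\gamma^{-2},\qquad m\{|V-f(t)|\ge\eta\}<\gamma,$$
*where $C_1$ is absolute.*

*Proof.* We may assume $a=1$. Write each of $\operatorname{Re}f$ and $\operatorname{Im}f$ as $\sum_{l\ge1}2^{-l}f_l$ with $f_l=\pm1$, and truncate with uniform error less than $\eta/8$. Apply Lemma 2 to each remaining $f_l$, with separate auxiliary variables, a sufficiently small error, and $8l^2/\gamma\le2^J<16l^2/\gamma$.

The corresponding linear combination $W$ is a graph polynomial. Since $2\sum_l(8l^2)^{-1}<1/2$, it satisfies
$$\|W\|_\infty\le C/\gamma,\qquad m\{|W-f|\ge\eta/2\}<\gamma/2.$$
Substitute $\theta=(x,Nx,\dots,N^{d-1}x)$ with $N$ large. The induced map on frequencies is injective on any given finite set, so we obtain a graph polynomial $W(t,x)$ with the same two bounds.

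Take $H$ from (H1) with $\gamma/2$ and a very small $\delta$, and let $V=W(t,x)H(N'x)$ with $N'$ large. Now use (1) and $|V-f|\le|W|\,|H(N'x)-1|+|W-f|$. ∎

**Lemma 4.** *Let $f\in L^0$ and $\delta\in(0,1)$. There is a graph polynomial $P(t,x)$, with positive $x$-frequencies only, such that*
$$m\{|P-f(t)|\ge\delta\}<\delta,\qquad m\{f(t)=0,\ P^*\ge\delta\}<\delta.$$

*Proof.* Choose $a$ with $m\{|f|>a\}<\delta/4$, and put $B=1+C_1a(\delta/4)^{-2}$. Take $H$ from (H2) with parameter $\delta/(4B)$. Then take $V$ from Lemma 3 for $f1_{\{|f|\le a\}}$, with $\gamma=\delta/4$ and $\eta=\delta/(2+2\|H^*\|_\infty)$. Note that $V^*\le B$.

Let $P=V(t,x)H(Nx)$ with $N$ large. Outside a set of measure less than $\delta$, we have $|V-f|<\eta$ and $|P-f|\le\delta/4+\eta<\delta$. If also $f(t)=0$, then (1) gives $P^*\le\eta\|H^*\|_\infty+\delta/2<\delta$. ∎

### 2.3. The iteration

Let $\Lambda$ be rich. In Lemmas 3 and 4 substitute $x=rt$, where $r$ is large and $rj+s(j)\in\Lambda$ for all positive $j$ up to the $x$-degree. The map $j\mapsto rj+s(j)$ is odd and increasing on the relevant range. By equidistribution, both lemmas therefore hold for polynomials in $t$ alone, with spectra in $\pm\Lambda$ and $\Lambda$ respectively, and as far from $0$ as we wish.

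Given $f$ and $\varepsilon$, put $a_k=8^{-k}\min(1,\varepsilon/(2C_1))$, $\delta_k=a_{k+1}/2$ and $f_1=f$. At step $k$:

- choose $V_k$ by Lemma 3 for $f_k1_{\{|f_k|\le a_k\}}$, with $\gamma=2^{-k}$ and $\eta=\delta_k$;
- choose $P_k$ by Lemma 4 for $f_k1_{\{|f_k|>a_k\}}$, with $\delta=\delta_k$;
- put $f_{k+1}=f_k-V_k-P_k$.

Arrange that the frequencies of each polynomial exceed all earlier ones in absolute value. Then
$$\sum_k\|V_k^*\|_\infty<\varepsilon,\qquad m\{|f_{k+1}|>a_{k+1}\}<2^{1-k},\qquad m\{|f_k|\le a_k,\ P_k^*\ge\delta_k\}<\delta_k .$$
By the Borel–Cantelli lemma, $f_k\to0$ and $\sum P_k^*<\infty$ almost everywhere. So both halves of the trigonometric series $\sum(V_k+P_k)$ converge a.e., and their sums add up to $f$. The negative half comes only from the $V_k$, so it converges uniformly with partial sums bounded by $\varepsilon$. This proves Theorem A. ∎

## 3. Proof of Theorem B

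We use the following classical theorems (see [Ba, Zy]).

- **Plessner.** If a trigonometric series converges on a set, its positive and negative halves converge a.e. on that set.
- **Luzin–Privalov.** A function holomorphic in $r<|w|<1$, with nontangential limit $0$ on a subset of the unit circle of positive measure, vanishes identically.
- **Marcinkiewicz.** If $E\subset\mathbb T$ is compact and $d=\operatorname{dist}(\cdot,E)$, then $\int_{\mathbb R}d(x+s)s^{-2}\,ds<\infty$ for a.e. $x\in E$.

We also use Abel summation. If the partial sums of $\sum d_n$ are bounded by $1$ and $w_n\to0$, then
$$\Big|\sum d_nw_n\Big|\le\sum|w_n-w_{n+1}|.\tag{2}$$
In particular, if the partial sums of $\sum_{n\ge0}c_ne^{inx_0}$ are bounded by $1$, then $|\sum c_ne^{in(x+iy)}|\le C(A)$ whenever $y>0$ and $|x-x_0|\le Ay$.

Privalov's argument rests on the subharmonicity of $\log|u|$ for holomorphic $u$. We use instead $\log(1+e^{\psi(y)}|u|^2)$, where $u$ is a non-holomorphic extension of a partial sum, in the spirit of Dyn'kin's pseudoanalytic extensions. The weight and the extension are chosen together, so that $\psi''$ is a large multiple of the horizontal mean of $e^\psi|\bar\partial u|^2$.

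### 3.1. A property of $\Lambda(p)$ sets

The next lemma is due to Mikheev [Mi]; see Hare [Ha] for this form. We include a short proof along the lines of their inductive approach.

**Lemma 5.** *If $\Lambda$ is a $\Lambda(p)$ set, $p>2$, and $m(E)>0$, then there is $c>0$ such that $\int_E|F|^2\,dm\ge c\|F\|_2^2$ for all polynomials $F$ with spectrum in $\Lambda$.*

*Proof.* Call $A\subset\Lambda$ *good* if such an inequality holds for spectrum in $A$.

First, if $A$ is good, then $A\cup\{n\}$ is good with a constant independent of $n\in\Lambda\setminus A$. Indeed, by Hölder's inequality and the $\Lambda(p)$ property, the inequality for $A$ holds with half the constant on $E\cap(E-\tau)$, for all $\tau$ in some interval $[0,\tau_0]$. Let $F=F_1+we^{int}$, where $F_1$ has spectrum in $A$. Apply the inequality to $F(t+\tau)-e^{in\tau}F(t)$ and average over $\tau$. Since $\inf_{l\ne0}\int_0^{\tau_0}|e^{il\tau}-1|^2d\tau>0$, we get $\|F_1\|_2^2\le C\int_E|F|^2$. A bound of the same form for $|w|^2$ follows.

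Next, let $K(B)$ be the best $\Lambda(p)$ constant of $B$, and put $\vartheta=\sqrt2/\|1+e^{it}\|_p<1$. If $B'$ and $B'+h$ are disjoint subsets of $B$, then $K(B')\le\vartheta K(B)$. To see this, take $F$ with spectrum in $B'$ and average $\|F(t)(1+\zeta e^{iht})\|_p^p$ over $|\zeta|=1$.

We now show by induction on $k$ that $A\cup B$ is good whenever $A$ is good, $B\subset\Lambda$ and $K(B)<\vartheta^{-k}$. For $k=0$, $B$ is empty. For the inductive step put
$$B_1=B\setminus\bigcup_{1\le h<R}(B-h).$$
An interval $I$ of $R$ integers contains at most one point of $B_1$. So if $F$ has spectrum in $A\cup B_1$, its portions $F_I$ satisfy $\int_E|F_I|^2\ge c'\|F_I\|_2^2$, with $c'$ independent of $I$ and $R$.

We have $R^{-1}\sum_I|F_I|^2=\mathcal K_R*|F|^2$, where $\mathcal K_R$ is the Fejér kernel of degree $R-1$. Hence $\int(\mathcal K_R*1_E)|F|^2\ge c'\|F\|_2^2$. Since $\mathcal K_R*1_E\to1_E$ in $L^{p/(p-2)}$, the set $A\cup B_1$ is good for large $R$.

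Finally split each $B\cap(B-h)$, $h<R$, into two sets according to the parity of $\lfloor n/h\rfloor$. Each piece $B'$ has $K(B')\le\vartheta K(B)$, so the pieces can be added one at a time. This completes the induction. Now take $A=\emptyset$ and $B=\Lambda$. ∎

### 3.2. The weight

For a function $\psi$ on $[0,\infty)$, $n\in\mathbb N$ and $\xi>0$, write
$$\Psi_n(y)=\psi(y)+2ny,\qquad Z_n=\int_0^\infty e^{-\Psi_n},\qquad\Phi(\xi)=\min_{y\ge0}\,(\psi(y)+2\xi y),$$
$$\chi_n(y)=\frac1{Z_n}\int_y^\infty e^{-\Psi_n},\qquad t_n=e^{\Psi_n/2}\chi_n .$$
Note that $\Phi$ is nondecreasing and $\Phi\le\psi(0)$.

**Lemma 6.** *Let $L\ge3$, and let $(\beta_n)_{n\ge1}$ be finitely supported, with $\beta_n\ge0$ and $\sum\beta_n\le1$. There is a bounded, smooth, convex, nonincreasing $\psi$ with $\psi(0)=L$, $\psi'(y)=O(e^{-y})$ and*
$$\psi''=\sum_n\rho_n,\qquad\rho_n:=\beta_nZ_n^{-2}e^{-\Psi_n}.\tag{3}$$
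*Moreover, for all $n\in\mathbb N$ and $y>0$:*

*(a) $\beta_ne^{\Phi(n)}\le100$;*

*(b) $-y\psi'(y)\le12L$;*

*(c) $\psi(y)\le\Phi(6L/y)$ and $t_n(y)\le\exp\big(\frac12\Phi(\max(n,6L/y))\big)\le e^{L/2}$;*

*(d) $t_n(y)\le e^{L/2-ny/4}$ if $n\ge24L/y$;*

*(e) $t_{n+1}(y)\le e^yt_n(y)$.*

*Proof. Existence.* Minimize
$$\frac12\int_0^\infty(\psi')^2+\sum_n\frac{\beta_n}{Z_n}$$
over $\psi(y)=L+\int_0^y\varphi$, with real $\varphi\in L^2(0,\infty)$. Since $|\psi(y)-L|\le\|\varphi\|_2\sqrt y$, dominated convergence shows that each $Z_n$ is a positive, weakly sequentially continuous function of $\varphi$. So a minimizer exists. Its Euler–Lagrange equation is
$$\sigma(y):=-\psi'(y)=\int_y^\infty\sum_n\rho_n .$$
This gives (3) and the other qualitative statements.

*(a)* Let $w$ be the length of the interval $I=\{\Psi_n\le\Phi(n)+1\}$. By convexity, $\{\Psi_n\le\Phi(n)+s\}$ has length at most $w\max(1,s)$. Integrating against $e^{-s}ds$ gives $Z_n\le2we^{-\Phi(n)}$. Hence on $I$,
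$$\Psi_n''\ge\rho_n\ge A:=\frac{\beta_ne^{\Phi(n)}}{4ew^2}.$$
The oscillation of $\Psi_n$ on $I$ is therefore at least $Aw^2/8$. It is also at most $1$, so $\beta_ne^{\Phi(n)}\le32e<100$.

*(b)* Fix $y$ and put $k=\sigma(y/2)/3$. If $ky<4L$, then $y\sigma(y)\le3ky\le12L$. So assume $ky\ge4L$.

By convexity $\psi(y/2)\le L-3ky/2$, and hence $\Psi_n(y/2)\le-ky/4$ for $n\le k$. Since $\psi$ is nonincreasing, $Z_n\ge e^{-\Psi_n(y/2)}/(2n)$. Thus
$$M:=\sum_{n\le k}\int_0^\infty\rho_n=\sum_{n\le k}\frac{\beta_n}{Z_n}\le2ke^{-ky/4}\le\frac k4 .$$
Put $\rho=\sum_{n>k}\rho_n$ and $q(s)=\int_s^\infty\rho$, so that $q\le\sigma\le q+M$. From $\rho_n'=(\sigma-2n)\rho_n$ we get $\rho'\le(q+M-2k)\rho$. Integration from $s$ to $\infty$ gives
$$-q'=\rho\ge(2k-M-q/2)\,q .$$
On $[y/2,\infty)$ we have $q\le3k$, so $-q'\ge kq/4$ there. Hence $q(y)\le3ke^{-ky/8}$, and
$$y\sigma(y)\le5kye^{-ky/8}\le40/e\le12L.$$

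*(c)* By convexity and (b), $\psi(y)+y\sigma(y)\le\Phi(6L/y)$. This proves the first inequality. It also proves the second when $2n\le\sigma(y)$, because $\chi_n\le1$.

If $2n>\sigma(y)$, then $y$ lies to the right of a minimum point $y_n$ of $\Psi_n$. For $s\geq0$, convexity gives $\Psi_n(y+s)-\Psi_n(y)\ge\Psi_n(y_n+s)-\Phi(n)$. So $\chi_n(y)\le e^{\Phi(n)-\Psi_n(y)}$, and
$$t_n(y)\le e^{\Phi(n)-\Psi_n(y)/2}\le e^{\Phi(n)/2}.\tag{4}$$

*(d)* By (b), $\Psi_n'\ge n$ on $[y/2,\infty)$. So $\Psi_n(y)\ge\Phi(n)+ny/2$, and (4) gives the claim.

*(e)* The ratio
$$\frac{\chi_n(y)}{1-\chi_n(y)}=\frac{\int_y^\infty e^{-\psi(s)-2n(s-y)}\,ds}{\int_0^ye^{-\psi(s)-2n(s-y)}\,ds}$$
decreases in $n$. Hence $\chi_{n+1}\le\chi_n$, which is (e). ∎

### 3.3. The uniqueness argument

Let $\sum c_ne^{int}$ be as in Theorem B, and put $b_n=c_{-n}$ for $n\ge1$. By the theorems of Plessner and Egorov, there is a compact set $E$ of positive measure on which both halves converge uniformly and their sums add up to zero. In particular the coefficients are bounded.

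If $\limsup|b_n|^{1/n}<1$, then $\sum c_nw^n$ is holomorphic in an annulus $r<|w|<1$. By Abel's theorem it has nontangential limit $0$ on $E$, so all $c_n$ vanish. We therefore assume
$$\limsup|b_n|^{1/n}=1\tag{5}$$
and derive a contradiction. We work on the cylinder $\mathbb T\times\mathbb R$, with $z=x+iy$ and $\Delta=4\partial\bar\partial$.

**Step 1. A test function.** Let $d=\operatorname{dist}(\cdot,E)$, with Poisson integral
$$D(x+iy)=\frac1\pi\int_{\mathbb R}\frac{y\,d(x+s)}{s^2+y^2}\,ds .$$
By Marcinkiewicz's theorem there are $\kappa\in(0,1/\pi]$ and a set $E'\subset E$ of positive measure such that $\kappa D(x+iy)\le y/2$ for all $x\in E'$ and $y>0$. Define $\Gamma=\max(0,y-\kappa D)$ for $y>0$, and $\Gamma=0$ for $y\le0$. For $y>0$,
$$0\le\Gamma\le y,\qquad\Gamma(x+iy)\ge y/2\quad(x\in E').\tag{6}$$

The function $\Gamma$ is continuous, nonnegative, and harmonic where it is positive. So it is subharmonic, and there is a positive measure $\mu$ with $\iint\Gamma\Delta\varphi\,dm\,dy=\int\varphi\,d\mu$ for all test functions $\varphi$.

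For $y>1$, $\Gamma$ is positive. If $0<y\le d(x)$, the range $|s|\le y/2$ alone gives $D\ge d(x)/8$. Consequently
$$\operatorname{supp}\mu\subset\{0\le y\le1,\ \ d(x)\le8y/\kappa\}.\tag{7}$$
In particular $\mu$ is finite.

**Step 2. Parameters.** By Lemma 5 and the $\Lambda(p)$ inequality, there are $c>0$ and $K\ge1$ such that every polynomial $F$ with spectrum in $-\Lambda$ satisfies
$$\int_{E'}|F|^2\,dm\ge c\|F\|_2^2,\qquad\int_{\{|F|^2>K\|F\|_2^2/2\}}|F|^2\,dm\le\frac c8\|F\|_2^2.\tag{8}$$
The first inequality, applied to partial sums, gives $\sum|b_n|^2<\infty$. After multiplying the series by a small constant, we may assume that $K\sum|b_n|^2\le1$ and that the partial sums of both halves are bounded by $1$ on $E$.

By (5), there is a sequence of integers $\nu\to\infty$ along which
$$\ell:=\log\frac{100\nu^2}{K|b_\nu|^2}=o(\nu).$$
Put $L=\sqrt{\ell\nu}$, so that $\ell=o(L)$ and $L=o(\nu)$. Below, $\nu$ is large and constants $C$ do not depend on it.

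Choose $N\ge\nu$ with $|\sum_{|n|\le N}c_ne^{inx}|\le e^{-L/2}$ on $E$. Apply Lemma 6 with $\beta_n=K|b_n|^2$ for $n\le N$, and $\beta_n=0$ otherwise. By part (a),
$$\Phi(\nu)\le\ell-2\log\nu.\tag{9}$$
For $y\ge0$ define
$$u(z)=\sum_{n=0}^Nc_ne^{inz}+\sum_{n=1}^Nb_ne^{-inz}\chi_n(y),\qquad s=e^{\psi(y)}|u|^2,\qquad S=\log(1+s).$$
We estimate $\int S\,d\mu$ from below and from above.

**Step 3. A differential inequality.** Direct computation gives
$$e^\psi\bar\partial u=-\frac i2\sum_{n=1}^N\frac{b_n}{Z_n}e^{-in\bar z},\qquad\text{so}\qquad\partial(e^\psi\bar\partial u)=0.\tag{10}$$
Put $U=\partial u+u\,\partial\psi$. By (10), $\bar\partial U=\psi''u/4$. Also $\bar\partial(e^\psi\bar u)=e^\psi\overline U$, and
$$\partial s=U\,e^\psi\bar u+u\,\overline{e^\psi\bar\partial u}.$$
With $a=e^{\psi/2}|\bar\partial u|$ and $b=e^{\psi/2}|U|$, it follows that
$$|\partial s|\le\sqrt s\,(a+b),\qquad\bar\partial\partial s=\tfrac14\psi''s+a^2+b^2 .$$
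Using $b^2-2sab\ge-s^2a^2$, we obtain
$$\bar\partial\partial S\ \ge\ \frac{\psi''s}{4(1+s)}+\frac{a^2+b^2-2sab}{(1+s)^2}\ \ge\ \frac{a^2+s(\psi''/4-a^2)}{1+s}.$$
The right side is a convex combination of $a^2$ and $\psi''/4-a^2$. So, with $\alpha=2a$,
$$\Delta S\ \ge\ \min(\alpha^2,\psi''-\alpha^2)\ \ge\ \alpha^2-2\alpha^21_{\{\alpha^2>\psi''/2\}}.\tag{11}$$

**Step 4. The lower bound.** Fix $y>0$. By (10), $\alpha(\cdot,y)$ is the modulus of a polynomial with spectrum in $-\Lambda$. By Parseval's identity and (3),
$$\int\alpha^2\,dm=\psi''(y)/K.$$
Hence (6), (8) and (11) give
$$\int\Gamma\,\Delta S\,dm\ \ge\ \Big(\frac y2\,c-2y\,\frac c8\Big)\frac{\psi''(y)}K=\frac c{4K}\,y\,\psi''(y).$$

Extend $S$ smoothly across $y=0$. For $Y>1$, Green's formula reads
$$\iint_{y<Y}\Gamma\Delta S\,dm\,dy=\int S\,d\mu+\int_{y=Y}(\Gamma\,\partial_yS-S\,\partial_y\Gamma)\,dm .$$
Let $Y\to\infty$ with $\nu$ fixed. Then $\partial_y\Gamma\to1$ uniformly. Also $\partial_yS=O(e^{-y})$, because $\psi$ is bounded, $\psi'=O(e^{-y})$, and $\chi_n,\chi_n'=O(e^{-2ny})$. Since $S\ge0$, the boundary term has nonpositive upper limit. As $\psi(\infty)\le\Phi(\nu)\le\ell$, we conclude that
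$$\int S\,d\mu\ \ge\ \frac c{4K}\int_0^\infty y\psi''\,dy=\frac c{4K}\big(L-\psi(\infty)\big)\ \ge\ \frac c{4K}(L-\ell).\tag{12}$$

**Step 5. The upper bound.** Let $z=x+iy\in\operatorname{supp}\mu$. If $y=0$, then $x\in E$, and $S(z)\le\log2$ by the choice of $N$.

Suppose $y>0$. By (7), $y\le1$ and there is $x_0\in E$ with $|x-x_0|\le Cy$. By Abel summation the first sum in $u$ is bounded by $C$. Hence
$$\sqrt s\le Ce^{\psi(y)/2}+|v|,\qquad v:=\sum_{n=1}^Nb_ne^{-inx}t_n(y).$$
Lemma 6(c),(d) give $y\sum_nt_n\le CLe^{L/2}$. Part (e) then gives
$$\sum_n|t_{n+1}-t_n|=t_1+2\sum_n(t_{n+1}-t_n)^+\le t_1+2(e^y-1)\sum_nt_n\le CLe^{L/2}.$$
Applying (2) with $w_n=e^{-in(x-x_0)}t_n$, we get $|v|\le CLe^{L/2}$. So $S(z)\le2L$ when $\nu$ is large.

There is a better bound if $y\ge24L/\nu$. By Lemma 6(c) and (9), we then have $\psi(y)\le\ell$, and $t_n\le e^{\ell/2}/\nu$ for $n\le\nu$. By Lemma 6(d),
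$$\sum_{n>\nu}t_n\le\frac4y\,e^{L/2-\nu y/4}\le\nu\le e^{\ell/2}.$$
Since $|b_n|\le1$, it follows that $|v|\le2e^{\ell/2}$ and $S(z)\le\ell+C$.

Combining the cases,
$$\int S\,d\mu\le C(\ell+1)+2L\,\mu\{0<y<24L/\nu\}.$$
The measure $\mu$ is finite and independent of $\nu$, and $L/\nu\to0$. So the right side is $o(L)$. This contradicts (12) and proves Theorem B. ∎

## 4. Proof of Theorem C

We combine the translation trick of [KO3] with the almost periodicity of $h$. For $g\in\mathrm{PLA}$, let $g^*$ be the supremum of the moduli of the partial sums of its power series. Let $\mathcal F(q,M,\epsilon)$ consist of the continuous functions $g+h$ with
$$g\in\mathrm{PLA},\qquad m\{g^*>M\}\le\epsilon,\qquad\|\hat h\|_q\le M.$$
It suffices to show that $\mathcal F(q,M,1/200)$ is nowhere dense for every $q\in[1,2)$ and $M$. Suppose it is dense in some ball. Taking differences and rescaling, we find a new $M$ for which the closure of $\mathcal F=\mathcal F(q,M,1/100)$ contains the unit ball of $C(\mathbb T)$. Fix a small $\eta>0$.

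*Almost periods.* If $\|\hat h\|_q\le M$, then at most $(M/\sigma)^q$ coefficients exceed $\sigma$ in modulus, and the squared moduli of the others sum to at most $\sigma^{2-q}M^q$. Take $\sigma$ small, and apply the pigeonhole principle to the characters carrying the large coefficients. This gives $\beta=\beta(q,M,\eta)>0$, independent of $h$, such that
$$m\{\tau:\|h(\cdot+\tau)-h\|_2\le\eta\}\ge\beta.\tag{13}$$

*A function with few almost periods.* Choose $f_0:\mathbb T\to\{\pm1\}$ whose autocorrelation $R(\tau)=\int f_0(t+\tau)f_0(t)\,dm$ satisfies $m\{R>1/5\}<\beta$. Such a function exists because independent random signs on $n$ equal arcs give $\mathbb E\int R^2\,dm=O(1/n)$.

Take $f=g+h\in\mathcal F$ with $\|f-f_0\|_2\le\eta$, and then $\tau$ in the set (13) with $R(\tau)\le1/5$. The function $\varphi=f_0(\cdot+\tau)-f_0$ equals $2$ on a set of measure $(1-R(\tau))/4\ge1/5$. The power series of $g_1=g(\cdot+\tau)-g$ has constant term zero, and $\|g_1-\varphi\|_2\le3\eta$.

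By Chebyshev's inequality and Egorov's theorem, there is a compact set $E$ with $m(E)>0.15$ on which this series converges uniformly, $g_1^*\le2M$, and $|g_1-2|\le30\eta$.

*A two-constants estimate.* Let $G(z)$ be the power series of $g_1-2$ in the variable $e^{iz}$, and let
$$\Omega=\{x+iy:\ y>\operatorname{dist}(x,E)/10\}.$$
By (2), $G$ is continuous on $\overline\Omega$ and bounded there by a constant $B$ depending only on $M$. We may assume $30\eta<B$.

Let $\omega$ be the Poisson integral of $1_E$. At points of $\partial\Omega$ with $y>0$ we have $\omega\le\frac2\pi\arctan\frac1{10}<0.1$. At the other boundary points $|G|\le30\eta$. The maximum principle, in the variable $e^{iz}$, gives
$$\log\frac{|G|}B\le(\omega-0.1)\log\frac{30\eta}B\qquad\text{in }\Omega .$$
Letting $y\to\infty$ yields $2\le B(30\eta/B)^{0.05}$. This is false for small $\eta$, and Theorem C follows. ∎

## References

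[Al] A. B. Aleksandrov, *Lacunary series and pseudocontinuations*, Zap. Nauchn. Sem. POMI 232 (1996), 16–32.

[AS] N. Alon and J. H. Spencer, *The Probabilistic Method*, 3rd ed., Wiley, 2008.

[Ba] N. K. Bary, *A Treatise on Trigonometric Series*, Pergamon, 1964.

[Ha] K. E. Hare, *Thin sets and strict-two-associatedness*, thesis, University of British Columbia.

[KO1] G. Kozma and A. Olevskiĭ, *Menshov representation spectra*, J. Anal. Math. 84 (2001), 361–393; arXiv:math/0510616.

[KO2] G. Kozma and A. Olevskiĭ, *Is PLA large?*, Bull. London Math. Soc. 39 (2007), 173–180; arXiv:math/0510130.

[KO3] G. Kozma and A. Olevskiĭ, *Perturbing PLA*, J. Anal. Math. 121 (2013), 279–298; arXiv:1202.5538.

[Mi] I. M. Mikheev, *On lacunary series*, Math. USSR-Sb. 27 (1975), 481–502.

[Zy] A. Zygmund, *Trigonometric Series*, 2nd ed., Cambridge University Press, 1959.
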